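\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Qb{\overline{\mathbb Q}}
\def\E{\mathbb E}\def\F{\mathbb F}\def\B{\mathbb B}\def\A{\mathbb A}
\def\bH{\mathbf H}\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cO{\mathcal O}
\def\mf{\mathfrak}\def\sP{\mathscr P}\def\per{\mathsf p}
\def\sgn{\operatorname{sgn}}\def\Hom{\operatorname{Hom}}
\def\la{\langle}\def\ra{\rangle}
\def\step#1{\smallskip\noindent\textbf{Step #1.}}

\begin{document}
\title{Transcendence of cup products on flag domains}
\author{Claude}
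\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphic cohomology of non-classical flag domains can fail to have the arithmetic structure expected since the work of Carayol. For compact Picard modular surfaces and every weight $k\ge7$, the kernel of Carayol's cup product, whose target is given by totally degenerate limits of discrete series, is not defined over $\Qb$ at small levels. We then show that, for a class of flag domains of $SU(p,q)$ containing all the non-classical ones of $SU(p,1)$, the automorphic cohomology ring at small levels has no $\Qb$-structure at all. In both cases the obstruction is a transcendental ratio of CM periods.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The automorphic cohomology of Griffiths and Schmid \cite{GS} takes the place of automorphic forms on a non-classical flag domain $D$. The compact quotients $X=\Gamma\backslash D$ are neither K\"ahler nor algebraic \cite{CT}, \cite{GRT}. Their interest for number theory comes from a discovery of Carayol \cite{C1}: the cohomology of $X$ detects automorphic representations whose archimedean component is a totally degenerate limit of discrete series (TDLDS), and these are out of reach of Shimura varieties. This led to the expectation that automorphic cohomology is defined over $\Qb$, although $X$ is not. See \cite{C2}, \cite{C3}, \cite{GGK}, \cite{GGK14} and the introduction of \cite{GK}.

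The proposed route is through cup products. The Penrose transformation carries modular forms, with their $\Qb$-structure, into the cohomology of $X$. For $SU(2,1)$ Carayol showed that TDLDS classes are virtually obtained from products of two such transforms, and Kerr \cite{Ke} extended this to $Sp(4)$. If the kernel of the product were defined over $\Qb$, the TDLDS classes would inherit an arithmetic structure. Liu and Shen \cite{LS} constructed the product for $SU(s+1,s)$ and $Sp(6)$, and they record the arithmeticity of its kernel as an open problem (Problem 1(2) there).

In this paper we answer this question negatively in Carayol's own case. We also show that the cohomology ring cannot be made arithmetic by any other choice of rational structures.

We now state the results. Let $\E\subset\C$ be a CM field whose maximal real subfield $\F$ is not $\Q$. Let $\bH$ be a Hermitian space over $\E$, of signature $(p,q)$ with $pq>0$ at the given embedding and positive definite at the other real places of $\F$. Put $n=p+q$. A flag domain $D$ of $SU(p,q)$ is determined by the signs $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$ of the Hermitian form on the successive steps of the flag. It is classical if and only if $\varepsilon$ changes sign only once. For a neat arithmetic subgroup $\Gamma\subset SU(\bH)$ we have compact manifolds $X=\Gamma\backslash D$ and $S=\Gamma\backslash\B$, where $\B$ is the Hermitian symmetric domain.

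Carayol's case is $\varepsilon=(+,-,+)$. Let $A_k(\Gamma)=H^0(S,K_S^{k/3})$ be the space of Picard modular forms of weight $k$, with its usual $\Qb$-structure, and give $\overline{A_k(\Gamma)}$ the conjugate structure. The two Penrose transformations and the cup product give a map
\begin{equation}\label{carayol}
A_k(\Gamma)\otimes\overline{A_k(\Gamma)}\longrightarrow H^2(X,L_{-\rho}).
\end{equation}

\begin{theorem}[Theorem \ref{kernel}]\label{intro1}
Let $k\ge7$. For every sufficiently small congruence subgroup $\Gamma$, the kernel of \eqref{carayol} is not defined over $\Qb$.
\end{theorem}

Next we consider all the homogeneous line bundles together. The \emph{automorphic cohomology ring} is the graded $\C$-algebra
$$R(X)=\bigoplus_{r,\,\mu}H^r(X,L_\mu).$$
We say that it is \emph{defined over} a subfield $\Bbbk\subset\C$ if $R(X)=R_\Bbbk\otimes_\Bbbk\C$ for a $\Bbbk$-subalgebra $R_\Bbbk$ graded by $r$ and $\mu$. We impose no compatibility with Hecke operators or Penrose transformations.

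\begin{theorem}[Theorem \ref{ring}]\label{intro2}
Suppose that $\varepsilon_1=\varepsilon_n$. There is a congruence subgroup $\Gamma'$ such that $R(\Gamma\backslash D)$ is not defined over $\Qb$ for any subgroup $\Gamma\subset\Gamma'$ of finite index.
\end{theorem}

This covers the domains of $SU(s+1,s)$ used in \cite{LS}. For $q=1$ the hypothesis says exactly that $D$ is non-classical. When $D$ is classical, $X$ and the $L_\mu$ are algebraic and have models over $\Qb$ \cite{Ha2}. Thus we obtain a dichotomy.

\begin{corollary}
Let $q=1$ and let $\Gamma$ be sufficiently small. Then $R(\Gamma\backslash D)$ is defined over $\Qb$ if and only if $D$ is classical.
\end{corollary}

The idea of the proof of Theorem \ref{intro2} is as follows. If $\varepsilon_1=\varepsilon_n=+$, then $D$ maps holomorphically both to the twistor space of positive lines and to its dual. The first map turns certain holomorphic $q$-forms $\theta$ on $S$ into classes $\theta^\sharp$ on $X$, and the product with $\theta^\sharp$ is the ordinary multiplication of modular forms by $\theta$. That multiplication is rigid, so a $\Qb$-structure on $R(X)$ must induce the de Rham structure on holomorphic forms. By the second map it induces the conjugate structure on antiholomorphic forms. But $R(X)$ also contains the Petersson pairing between the two, and this pairing is transcendental.

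For Theorem \ref{intro1} we choose one of the two modular forms to be a theta series. The cup product is then a Fourier--Jacobi period, whose square is given by the formula of Boisseau--Lu--Xue \cite{BLX}. We construct two endoscopic forms with the same Petersson norm up to $\Qb^\times$, and show that their periods against one TDLDS form have a transcendental ratio. The bookkeeping of CM periods follows the method of \cite{GHL}. Harris \cite{Ha4} had already suggested that Gross--Prasad periods which are not coherent cup products on Shimura varieties need not be algebraic.

Our theorems concern the cup product. They do not decide whether the Hecke eigenvalues of TDLDS forms are algebraic, and in our examples they are.

The paper is organized as follows. Section \ref{pre} contains the notation and the transcendence lemma. In Section \ref{classes} we construct the cohomology classes and compute their products, and in Section \ref{groups} we determine the groups in which they lie. Section \ref{periods} treats the periods of holomorphic forms. Theorem \ref{intro2} is proved in Section \ref{fields}. Theorem \ref{intro1} is proved in Section \ref{tdlds}, independently of Sections \ref{groups}--\ref{fields}. Section \ref{examples} gives examples.

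\section{Preliminaries}\label{pre}

In this section we fix the notation and recall the description of automorphic cohomology by Lie algebra cohomology. A general reference is \cite{GGK}.

Let $v_0$ be the place of $\F$ given by $\E\subset\C$. Multiplying $\bH$ by an element of $\F$ that is negative only at $v_0$ reverses $\varepsilon$. So from now on we assume $\varepsilon_1=\varepsilon_n=+$. We use the following notation.
\begin{itemize}
\item $G$ is the special unitary group of $\sum\varepsilon_a|u_a|^2$, with diagonal torus $T$ and maximal compact subgroup $K\supset T$. The group $G_\Q=SU(\bH)$ is dense in $G$.
\item $I=\{a:\varepsilon_a=+\}$ and $J=\{a:\varepsilon_a=-\}$. Up to Section \ref{fields}, the letters $i$ and $j$ always denote elements of $I$ and $J$.
\item $E_{ab}$ is the elementary matrix, with root $(a,b)=e_a-e_b$. The positive roots are $\Delta_+=\{(a,b):a<b\}$, and their root vectors span $\mf n$. The non-compact ones form $\Delta^1=\{(j,i):j<i\}$ and $\Delta^2=\{(i,j):i<j\}$. The half sums of all, resp.\ the compact, positive roots are $\rho$ and $\rho_c$, and $\la Q\ra$ is the sum of a set $Q$ of roots.
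\item $\mf p^+$ is spanned by the $E_{ji}$ and $\mf p^-$ by the $E_{ij}$. The weight of $\det\mf p^+$ is $\kappa=\la\Delta^1\ra-\la\Delta^2\ra$.
\item The antiholomorphic tangent spaces of $D=G/T$ and $\B=G/K$ are $\mf n$ and $\mf p^-$.
\item $\cA=C^\infty(\Gamma\backslash G)$, and $\Gamma\backslash G$ has volume one. A $K$-module $\sigma$ defines a bundle $\cE_\sigma$ on $S$, whose holomorphic sections are the $K$-maps $\sigma\to\cA$ with image killed by $\mf p^-$. Their Petersson product is denoted by $\la\,,\ra$.
\end{itemize}

We index the line bundles so that $H^*(X,L_\mu)$ is the cohomology of the weight $\mu$ part of $\cA\otimes\wedge^*\mf n^*$, where
$$df=\sum_{a<b}(E_{ab}f)\,\omega^{ab},\qquad d\omega^{ab}=-\sum_{a<c<b}\omega^{ac}\wedge\omega^{cb}.$$
The cup product is the wedge product. Integration over $\Gamma\backslash G$ identifies $H^{\dim X}(X,L_{-2\rho})$ with $\C$. For $\Sigma\subset\Delta_+$ let $\omega^\Sigma$ be the wedge product of the $\omega^{ab}$ with $(a,b)\in\Sigma$.

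\begin{lemma}\label{closed}
Suppose that, whenever $(a,b)\in\Sigma$ and $a<c<b$, one of $(a,c)$ and $(c,b)$ lies in $\Sigma$. If $f$ is killed by $E_{ab}$ for all $(a,b)\in\Delta_+\setminus\Sigma$, then $f\omega^\Sigma$ is closed.
\end{lemma}
\begin{proof}
Every term of $d(f\omega^\Sigma)$ has a zero coefficient or a repeated factor.
\end{proof}

The group $H^*(X,L_\mu)$ is the sum of the $H^*(\mf n,\pi)_\mu$, where $\pi$ runs with multiplicity over the Harish-Chandra modules in $L^2(\Gamma\backslash G)$. By the Casselman--Osborne lemma, only those with infinitesimal character $\mu+\rho$ contribute.

We identify irreducible $K$-modules with their highest weights. Filter the complex by the number, and then the total height, of the non-compact forms. By Kostant's theorem we get a spectral sequence converging to $H^*(\mf n,\pi)_\mu$. Its first term has one summand $\Hom_K(\sigma,\pi)$, in degree $\ell(w)+|Q|$, for each $Q\subset\Delta^1\cup\Delta^2$, $w\in W_K$ and $\sigma$ with
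\begin{equation}\label{E1}
w(\sigma+\rho_c)=\mu+\rho_c+\la Q\ra .
\end{equation}
If $\pi$ is unitary with infinitesimal character $\lambda$ and $u\in\pi$ has $K$-type $\sigma$, then expanding the Casimir operator gives
\begin{equation}\label{casimir}
2\sum_{i,j}\|E_{ij}u\|^2=\left(|\sigma+\rho_c-\kappa/2|^2-|\lambda|^2\right)\|u\|^2 .
\end{equation}

\begin{remark}\label{mirror}
Conjugating matrices and reversing the basis identifies $D$ holomorphically with the domain of the reversed sign sequence, and it exchanges $\mf p^+$ and $\mf p^-$. Our hypothesis on $\varepsilon$ is preserved. Hence every statement below has a mirror image, for the same $X$, in which $S$ is replaced by its complex conjugate.
\end{remark}

We close this section with CM periods. Write $a\sim b$ if $a/b\in\Qb^\times$. For a CM type $\Phi$ of a CM field with ring of integers $\mf o$, the abelian variety $\C^\Phi/\Phi(\mf o)$ is defined over $\Qb$. For $\iota\in\Phi$, the period $\per(\iota,\Phi)$ is defined up to $\sim$ by requiring that $\pi\,\per(\iota,\Phi)\,du_\iota$ be an algebraic differential. The map $u\mapsto\bar u$ is an isomorphism onto the conjugate variety, so $\overline{\per(\iota,\Phi)}\sim\per(\iota,\Phi)$. By Shimura \cite[Theorem 32.5]{Sh1}, $\per$ extends to a bimultiplicative symbol on formal sums of embeddings, and conjugating either argument inverts it.

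The following consequence of the analytic subgroup theorem \cite{Wu} is well known.

\begin{lemma}\label{wustholz}
If $\per(\iota,\Phi)\sim\per(\iota',\Phi')$, then for every $s\in\mathrm{Aut}(\C)$ we have $s\iota\in\Phi$ if and only if $s\iota'\in\Phi'$.
\end{lemma}
\begin{proof}
Inducing a CM type to a larger field does not change the periods. So we may assume that both types belong to one Galois CM field $\mathbb L\subset\C$ and that $\iota=\iota'$ is the inclusion. We must show that $\Phi=\Phi'$.

In the Lie algebra of the product of the two abelian varieties, the hyperplane $u_\iota=u'_\iota$ is defined over $\Qb$. It contains the lattice vectors $(x,x)$, $x\in\mf o$. By the analytic subgroup theorem, these lie in the Lie algebra of an abelian subvariety tangent to the hyperplane. The rational lattice of this subvariety must be the diagonal of $\mathbb L^2$. Hence $\Phi$ and $\Phi'$ define the same complex structure on $\mathbb L\otimes\mathbb R$.
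\end{proof}

\section{Penrose transformation and twistor classes}\label{classes}

In this section we construct several classes on $X$ from holomorphic forms on $S$ and compute their cup products.

For $F\in H^0(S,K_S^l)$, Lemma \ref{closed} gives the Penrose transform $\sP(F)=[F\omega^{\Delta^1}]$ of \cite{C2}, \cite{LS}. The map $\sP$ is injective, because the pairing of $\sP(F)$ with the closed form $\bar F\omega^{\Delta_+\setminus\Delta^1}$ is $\pm\|F\|^2$.

On the Fock space $\C[z_1,\dots,z_n]$ put
$$x_i=-\partial/\partial z_i,\quad y_i=z_i,\qquad x_j=z_j,\quad y_j=\partial/\partial z_j .$$
Then $[y_a,x_b]=\delta_{ab}$, and $E_{ab}=x_ay_b$ defines the oscillator representation. Let $M$ be the submodule on which the degree in the $z_i$ exceeds the degree in the $z_j$ by $q$. Equivalently, $\sum x_ay_a=-n$ on $M$. The parts of $M$ of fixed degree are inequivalent irreducible $K$-modules. The operators $E_{ji}=z_jz_i$ and $E_{ij}$ connect consecutive parts, so $M$ is irreducible.

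Let $\tau$ be the lowest part, the polynomials of degree $q$ in the $z_i$. It is a quotient of $\wedge^q\mf p^+$, by the map sending $\bigwedge_{j\in J}E_{j,i(j)}$ to $\prod_jz_{i(j)}$ and killing the products with a repeated index $j$. Put
$$\cE=\cE_\tau\subset\Omega^q_S,\qquad V=V(\Gamma)=H^0(S,\cE).$$
For $q=1$ this is the space of all holomorphic $1$-forms. A non-zero $\theta\in V$ generates a unitary highest weight module, which is irreducible. So $\theta$ extends uniquely to an injective $(\mf g,K)$-map $\theta:M\to\cA$.

A closed $q$-form $\varphi$ on $S$ has a class $[\varphi]\in H^q(X,\cO)$, represented by the $(0,q)$-part of its pull-back. For $\theta\in V$ this is the image under $\theta$ of the cocycle
$$c'=\bigwedge_{j\in J}\Big(\sum_{i>j}z_i\,\omega^{ji}\Big).$$

We need a second class attached to $\theta$. It is a version of the classical twistor description of $M$ by cohomology on the space of positive lines \cite{EPW}, \cite{RSW}. Let $E_{ab}$ act by $x_a\partial/\partial x_b$ on the ring $\C[x_1,\dots,x_n][x_i^{-1}:i\in I]$. The Fock space is the quotient of this ring by the monomials in which some $x_i$ has a non-negative exponent, under $x_i^{-1-r}\mapsto(-z_i)^r/r!$. In the cochain complex of the ring we have $dx_b=\sum_{a<b}x_a\omega^{ab}$, and in particular $dx_1=0$. Hence
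$$c=x_1^{-n}\bigwedge_{i\ne1}\frac{dx_i}{x_i}$$
is closed. Its image in the Fock space is an $M$-valued cocycle of weight $-ne_1$. In this image the terms containing $x_a\omega^{ai}$ with $a\in I\setminus\{1\}$ vanish. So after rescaling,
\begin{equation}\label{leading}
c=z_1^q\bigwedge_{i\ne1}\omega^{1i}+(\text{terms containing some }\omega^{ji}).
\end{equation}
We define the \emph{twistor class} $\theta^\sharp=[\theta(c)]\in H^{p-1}(X,L_{-ne_1})$.

Lemma \ref{closed} also gives the following closed forms:
$$\eta=\bigwedge_{2\le a<b}\omega^{ab},\qquad \eta'=\bigwedge_{j<i<n}\omega^{ji},\qquad \zeta(f)=\bar f\,\omega^{\Sigma_0}.$$
Here $\Sigma_0$ is the complement in $\Delta_+$ of $\Delta^1\cup\{(1,i):i\neq1\}$, and $f$ is any weight vector killed by $\mf p^-$ and by the $E_{i1}$, $i\ne1$.

Finally, use variables $z$ and $z'$ on $\tau\otimes\tau$. Let $\sigma_0\subset\tau\otimes\tau$ be the irreducible submodule spanned by the products of $q$ minors $z_iz'_{i'}-z_{i'}z'_i$. It has multiplicity one, and it contains $u_0=(z_1z_n'-z_nz_1')^q$, which is killed by the $E_{i1}$. For $\theta,\theta'\in V$ let $\theta\cdot\theta'\in H^0(S,\cE_{\sigma_0})$ be the restriction of $\theta\otimes\theta'$ to $\sigma_0$. This product is pointwise and $\theta\cdot\theta'=(-1)^q\theta'\cdot\theta$. It is non-degenerate on each fibre of $\cE$, since $\tau$ is irreducible.

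\begin{proposition}\label{products}
Let $\theta,\theta'\in V$ and let $\varphi$ be a harmonic $q$-form on $S$. There are non-zero constants $c_0,c_1$ such that the following hold.

(1) The map $F\otimes\theta\mapsto\sP(F)\cup\theta^\sharp$ on $H^0(K_S^l)\otimes V$ has the same kernel as the multiplication to $H^0(K_S^l\otimes\cE)$.

(2) The integral $\int\theta^\sharp\cup\eta\cup[\varphi]$ depends only on the $(0,q)$-part of $\varphi$. For $\varphi=\overline{\theta'}$ it equals $c_0\la\theta,\theta'\ra$.

(3) For $F\in H^0(\cE_{\sigma_0})$, the integral $\int\theta^\sharp\cup[\varphi]\cup\eta'\cup\zeta(F(u_0))$ depends only on the $(q,0)$-part of $\varphi$. For $\varphi=\theta'$ it equals $c_1\la\theta\cdot\theta',F\ra$.

(4) We have $\theta^\sharp\cup[\theta']=(-1)^q\,\theta'^\sharp\cup[\theta]$.
\end{proposition}
\begin{proof}
(1) Let $\nu$ be a tensor with product $F_\nu\in H^0(K_S^l\otimes\cE)$. By \eqref{leading}, its image is represented by $\pm F_\nu(z_1^q)\bigwedge_{i\neq1}\omega^{1i}\wedge\omega^{\Delta^1}$. The pairing of this form with $\zeta(F_\nu(z_1^q))$ is $\pm\|F_\nu(z_1^q)\|^2$.

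(2) The form $\eta$ kills all but the first term of \eqref{leading}. So $\varphi$ must supply $\bigwedge_j\omega^{1j}$, and the integral is $\pm\int\theta(z_1^q)\,\varphi(\bigwedge_jE_{1j})$.

(3) The forms $\eta'$ and $\zeta$ use all the positive roots except the $(1,i)$ and the $(j,n)$. Since $\varphi$ involves only non-compact roots, the integral is $\pm\int\theta(z_1^q)\,\varphi(\bigwedge_jE_{jn})\,\overline{F(u_0)}$. For $\varphi=\theta'$ we apply Schur orthogonality. The constant is non-zero because the monomial $z_1^qz_n'^q$ occurs in $u_0$.

(4) Write $x^r_a,y^r_a$ $(r=1,2)$ for the operators on two copies of the Fock space. The operators $e_{rs}=\sum_ax^r_ay^s_a$ span a $\mf{gl}_2$ commuting with $\mf g$. Its subalgebra $\mf{sl}_2$ integrates to the standard action of $SL_2$ on the pairs $(z_i,z_i')$ and the dual action on the pairs $(z_j,z_j')$. Moving the $y$'s to the right gives
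$$\sum E_{ab}E_{ba}-n(e_{11}+e_{22})=\sum e_{rs}e_{sr}-2(e_{11}+e_{22}).$$
On $M\otimes M$ we have $e_{11}=e_{22}=-n$, so the Casimir operators of $\mf{sl}_n$ and $\mf{sl}_2$ coincide there.

Now $-ne_1+\rho$ is Weyl conjugate to $\rho$. By the Casselman--Osborne lemma, $c\wedge c'$ is cohomologous to its component in the kernel of the Casimir operator, that is, in the $SL_2$-invariants. On these, the exchange of $z$ and $z'$ acts as $\mathrm{diag}(1,-1)$ does, namely by $(-1)^q$. Applying $\theta\otimes\theta'$ gives (4).
\end{proof}

\section{Three automorphic cohomology groups}\label{groups}

In this section we show that the classes just constructed fill the groups in which they lie.

\begin{lemma}\label{Piso}
For $l\gg0$ the map $\sP:H^0(S,K_S^l)\to H^{|\Delta^1|}(X,L_{l\kappa-\la\Delta^1\ra})$ is an isomorphism.
\end{lemma}
\begin{proof}
The infinitesimal character is $\lambda=l\kappa+\rho_c-\kappa/2$. For a non-zero term \eqref{E1}, formula \eqref{casimir} gives $|\lambda+\la Q\ra-\la\Delta^1\ra|\ge|\lambda|$. Since $\kappa$ is positive on $\Delta^1$ and negative on $\Delta^2$, this forces $Q=\Delta^1$ for large $l$. Then $w=1$ and $\sigma=l\kappa$, and the right side of \eqref{casimir} vanishes. So the target has dimension at most $h^0(K_S^l)$, and $\sP$ is injective.
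\end{proof}

\begin{lemma}\label{sharpiso}
The map $\theta\mapsto\theta^\sharp$ is an isomorphism $V\to H^{p-1}(X,L_{-ne_1})$.
\end{lemma}
\begin{proof}
Let $\xi=-ne_1+\rho_c+\la Q\ra$. If $i$ is the $r$-th element of $I$, then $\xi_1-\xi_i\le-n+r-1+|Q|$. Hence $\ell(w)\ge\min(p,n-|Q|)-1$ in \eqref{E1}, and the terms with $Q\neq\emptyset$ have degree at least $p$. For $Q=\emptyset$ we find $\sigma=\tau$.

So the target injects into the space of $K$-maps from $\tau$ to the automorphic forms with infinitesimal character $\rho$. By Kuga's lemma such a map is a harmonic $(q,0)$-form, so it belongs to $V$. Finally $\theta\mapsto\theta^\sharp$ is injective by Proposition \ref{products}(2).
\end{proof}

\begin{lemma}\label{HO}
Every class in $H^q(X,\cO)$ has the form $[\theta]+[\overline{\theta'}]+[\varphi]$, where $\theta,\theta'\in V$ and $\varphi$ is a harmonic form with no part of type $(q,0)$ or $(0,q)$. The forms $\theta$ and $\theta'$ are unique.
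\end{lemma}
\begin{proof}
A contributing $\pi$ is unitary with infinitesimal character $\rho$. By Salamanca-Riba \cite{SR} it is a module $A_{\mf q}$, where $\mf q=\mf l+\mf u$ is defined by a $K$-dominant real vector $t=(t_1,\dots,t_n)$. Let $Q_t$ be the set of non-compact roots positive on $t$. By \cite{VZ}, the $K$-types of $A_{\mf q}$ are of the form $\la Q_t\ra$ plus a sum of roots in $Q_t$, and $\la Q_t\ra$ occurs once.

Pair \eqref{E1}, for $\mu=0$, with $wt$. We get
$$(\rho_c,t)+(\la Q_t\ra,t)\le(\sigma+\rho_c,t)=(\rho_c,wt)+(\la Q\ra,wt)\le(\rho_c,t)+(\la Q_t\ra,t).$$
So equality holds throughout. Hence $wt=t$, $\sigma=\la Q_t\ra$ and $Q\supset Q_t$. Then $w$ fixes $\sigma$, and $w\rho_c-\rho_c=\la Q\setminus Q_t\ra$. The left side is a sum of negative roots and the right side is a sum of positive roots. So $w=1$ and $Q=Q_t\subset\Delta_+$.

Thus the spectral sequence has a single one-dimensional term. It is spanned by the restriction to $\mf n$ of the harmonic form in $\Hom_K(\wedge^{|Q|}\mf p,\pi)$, whose type is $(|Q\cap\Delta^1|,|Q\cap\Delta^2|)$.

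Suppose that the type is $(q,0)$. Neither $(1,j)$ nor $(j,1)$ lies in $Q$, so $t_j=t_1$ for all $j$. Some $(j,i)$ lies in $Q$, so $t_n\le t_i<t_1$. Hence $Q=\{(j,n):j\in J\}$ and $\sigma=\tau$, and the form lies in $V$. The type $(0,q)$ is the mirror image. Uniqueness follows from Proposition \ref{products}(2) and its mirror image.
\end{proof}

\section{Periods of holomorphic forms}\label{periods}

In this section we prove that the Petersson product on $V$ is not proportional to an algebraic one. By the theory of canonical models, the varieties $S$ are defined over $\Qb$. So are the coverings, the translations by $G_\Q$, and the maps induced by orthogonal decompositions of $\bH$. Forms defined over $\Qb$ are called \emph{algebraic}.

The bundle $\cE_\sigma$ is Hermitian--Einstein for irreducible $\sigma$, and so is $\Omega_S^q$. Their holomorphic endomorphisms are therefore parallel, and are given by endomorphisms of $K$-modules. In particular $H^0(S,\mathrm{End}\,\cE)=\C$. Since $\wedge^q\mf p^+$ is multiplicity free, $\cE$ and its orthogonal complement in $\Omega^q_S$ are defined over $\Qb$.

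Let $\delta$ be a derivation of $\C$. On a vector space with a $\Qb$-structure, let $\nabla$ apply $\delta$ to the coordinates in an algebraic basis. For a smooth projective variety $Y$ over $\Qb$, the space $H^0(Y,\Omega^r)$ has a second $\Qb$-structure, consisting of the $\theta$ for which $\bar\theta$ defines an algebraic class in $H^r(Y,\cO)$. It gives a second operator $\nabla'$. The difference
$$h=h_\delta=\nabla-\nabla'$$
is $\C$-linear, commutes with pull-backs, and is a derivation for the wedge product.

Let $\la\,,\ra$ be the Hodge inner product of a polarization. It is a constant multiple of the algebraic pairing $H^0(\Omega^r)\times H^r(\cO)\to\C$. So $\la\theta,\theta'\ra$ lies in a fixed line $c\,\Qb$ when $\theta$ is in the second structure and $\theta'$ is in the first. Differentiating, we get a constant $t_\delta$ such that
\begin{equation}\label{dpet}
\delta\la\theta,\theta'\ra=\la(t_\delta-h)\theta,\theta'\ra\qquad\text{for algebraic }\theta,\theta'.
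\end{equation}
It follows that $h$ preserves $V$. Let $V_\infty=V_\infty(\bH)$ be the union of the $V(\Gamma)$ over all congruence subgroups. Then $h$ acts on $V_\infty$ and commutes with $G_\Q$.

Elements of $V_\infty$ are provided by theta series, as in \cite{An}. A purely imaginary $\xi\in\E^\times$ defines a symplectic form $\mathrm{Tr}\,\xi(\,,)$ on $\bH$. This gives a Weil representation $\omega_\infty\otimes\omega_f$ of $SU(\bH)(\A)$ and a theta functional $\Theta$. We choose the sign of $\xi$ at $v_0$ so that the Fock space there is the one of Section \ref{classes}. At the other real places the vacuum vector is invariant. For $\phi\in\omega_f$ we obtain $\theta_{\xi,\phi}\in V_\infty$ by
$$\theta_{\xi,\phi}(u)(g)=\Theta\big(\omega(g)(u\otimes\mathrm{vac}\otimes\phi)\big),\qquad u\in M.$$
The functional $\Theta$ is multiplicative in orthogonal sums. For a totally definite space, $\Theta(\mathrm{vac}\otimes\phi)\ne0$ for some $\phi$.

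\begin{theorem}[\cite{GR}, \cite{MR}, {\cite[Proposition 4.13, Corollary 4.20]{Liu}}]\label{albanese}
Let $\bH$ have signature $(2,1)$. Then $V_\infty$ is spanned by the $\theta_{\xi,\phi}$. For each CM type $\Phi$ of $\E$, an abelian variety with the reflex CM type $\Phi^*$ is an isogeny factor of the Albanese variety of $S$, for small $\Gamma$.
\end{theorem}

\begin{proposition}\label{nonscalar}
There is a derivation $\delta$ for which $h$ is not a scalar on $V_\infty(\bH)$. In particular $V_\infty\neq0$, and some ratio of Petersson products of algebraic elements of $V_\infty$ is transcendental.
\end{proposition}
\begin{proof}
\step1 Let $\bH_0$ have signature $(2,1)$. Since $\F\ne\Q$, there are two CM types $\Phi_1\ne\Phi_2$ containing the inclusion $\iota_0$ of $\E$. Put $\per_r=\per(\mathrm{id},\Phi_r^*)$. An automorphism $s$ of $\C$ restricts to an element of $\Phi_r^*$ if and only if $s^{-1}\iota_0\in\Phi_r$. So $\per_1/\per_2$ is transcendental by Lemma \ref{wustholz}. Choose $\delta$ with $\delta(\per_1/\per_2)\neq0$.

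On the product of the two abelian varieties, the corresponding algebraic differentials have squared norms with ratio $\sim\per_1^2/\per_2^2$. By \eqref{dpet}, $h$ is not a scalar on the $1$-forms of this product. By Theorem \ref{albanese} it is not a scalar on $V_\infty(\bH_0)$.

\step2 Suppose that $h$ is a scalar $t$ on $V_\infty(\bH)$. Hermitian spaces are classified by dimension, discriminant and signatures. Hence there are totally positive definite spaces $\bH_1$ and $\bH_2$ with
$$\bH':=\bH\oplus\bH_1\cong\bH_0^{\oplus q}\oplus\bH_2 .$$
Restriction maps $V_\infty(\bH')$ to $V_\infty(\bH)$. So for $\theta\in V_\infty(\bH')$, all the rational translates of $(h-t)\theta$ restrict to zero. By the density of the rational points and the irreducibility of $\tau$, we get $(h-t)\theta=0$. This argument is standard, cf.\ \cite{CV}.

\step3 Now restrict to the product of $q$ copies of the ball of $\bH_0$. By the definition of $\wedge^q\mf p^+\to\tau$, the form $\theta_{\xi,\phi\otimes\dots\otimes\phi\otimes\phi_2}$ restricts to
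$$\Theta(\mathrm{vac}\otimes\phi_2)\;\theta_{\xi,\phi}\boxtimes\dots\boxtimes\theta_{\xi,\phi}.$$
Since $h$ is a derivation, it follows that $h\theta_{\xi,\phi}=(t/q)\theta_{\xi,\phi}$. By Theorem \ref{albanese}, $h$ is then a scalar on $V_\infty(\bH_0)$, contrary to Step 1. The last assertion follows from \eqref{dpet}.
\end{proof}

\section{Fields of definition of the automorphic cohomology ring}\label{fields}

In this section we prove Theorem \ref{intro2}. Fix a cofinal chain $\Gamma_0\supset\Gamma_1\supset\cdots$ of neat congruence subgroups, all normal in $\Gamma_0$. Let $\mathbb P\to S$ be the bundle of lines in $\cE^*$.

\begin{lemma}\label{immersion}
For $m\gg0$ and $\Gamma\subset\Gamma_m$ of finite index, $V$ generates $\cE$ and the evaluation map $\mathbb P\to\mathbb P(V^*)$ is an immersion.
\end{lemma}
\begin{proof}
For $g\in G$ and $u\in M$ consider the functional $\theta\mapsto\theta(u)(g)$. If it vanishes on $V_\infty$, then $\theta(u)$ vanishes on the dense set $G_\Q g$ for every $\theta$, so $u=0$. By compactness of $\Gamma_0\backslash G$, for large $m$ the resulting map $\tau\oplus\mf p^+\tau\to V(\Gamma_m)^*$ is injective for all $g$. In particular $V$ generates $\cE$.

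At the point $(g,[u])$, the differential sends $(Z,u')\in\mf p^+\times\tau/\C u$ to the functional of $Zu+u'$ modulo that of $u$. It is injective, because $\mf p^+$ acts on $M$ by multiplication by polynomials.
\end{proof}

\begin{lemma}\label{rigid}
Let $\Gamma$ be as in Lemma \ref{immersion}.

(1) Let $l\gg0$, and let $N$ be the kernel of $H^0(K_S^l)\otimes V\to H^0(K_S^l\otimes\cE)$. If $a\otimes1+1\otimes b$ preserves $N$, for linear maps $a$ and $b$, then $b$ is a scalar.

(2) If $b\in\mathrm{End}(V)$ satisfies $\theta\cdot b\theta'=b\theta\cdot\theta'$ for all $\theta,\theta'$, then $b$ is a scalar.
\end{lemma}
\begin{proof}
(1) Let $\mathcal M=\ker(V\otimes\cO\to\cE)$, so that $N=H^0(\mathcal M\otimes K_S^l)$. Let $Y$ be the image of $\mathbb P$. A point $[y]\in\mathbb P(V^*)$ gives a map $\mathcal M\to\cO$, which is onto if and only if $[y]\notin Y$. In that case its Koszul complex is exact. Take $l$ so large that $K_S^l$ is globally generated and the $\wedge^r\mathcal M\otimes K_S^l$ have no higher cohomology. Then
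$$Y=\{[y]:(1\otimes y)N\ne H^0(K_S^l)\}.$$
Since $e^{sa}\otimes e^{sb}$ preserves $N$, the flow of $b$ on $\mathbb P(V^*)$ preserves $Y$.

The corresponding vector field defines a section of the normal bundle of the immersion. This section vanishes over the smooth locus of $Y$, hence everywhere. So the field lifts to $\mathbb P$. But $\mathbb P$ has no non-zero holomorphic vector field, since $K_S$ is ample and $H^0(\mathrm{End}\,\cE)=\C$. Thus every point of $Y$ is an eigenline of the transpose of $b$. As $Y$ is irreducible and spans $V^*$, the map $b$ is a scalar.

(2) If $\theta'$ vanishes at a point, then $\theta\cdot b\theta'$ vanishes there for all $\theta$, and so does $b\theta'$. Hence $b$ comes from an endomorphism of $\cE$, which is a scalar.
\end{proof}

Let $R_\eta(\Gamma)$ be the graded piece of $R(X)$ containing $\eta$. For $y\in R_\eta(\Gamma)$ define a sesquilinear form on $V_\infty$, and on $V(\Gamma)$, by
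$$B_y(\theta,\theta')=\int\theta^\sharp\cup y\cup[\overline{\theta'}],$$
the integral being taken on a common covering.

\begin{lemma}\label{average}
Let $m\gg0$, and let $\Gamma\subset\Gamma_m$ have finite index. Suppose that a $G_\Q$-invariant sesquilinear form $B$ on $V_\infty$ agrees on $V(\Gamma_m)$ with $B_y$, for some $y\in R_\eta(\Gamma)$. Then $B$ is a multiple of the Petersson product on $V(\Gamma_m)$.
\end{lemma}
\begin{proof}
The space $V(\Gamma_m)$ is stable under $\Gamma_0$. Averaging over $\Gamma_0$, we may assume that $y\in R_\eta(\Gamma_0)$. Let $\Lambda_m\subset R_\eta(\Gamma_0)$ be the subspace of those $y$ for which $B_y$ agrees on $V(\Gamma_m)$ with some invariant form. These finite-dimensional spaces decrease, so they are constant for $m\gg0$. For $y$ in the stable space, $B_y$ is invariant on all of $V_\infty$.

For $g\in G_\Q$ let $T_gy$ be the average of the translates $\gamma gy$, $\gamma\in\Gamma_0$. Then $B_{T_gy}=B_y$. Let $y_0$ be the element of least $L^2$-norm in the closed convex hull of the orbit of $y$ under the semigroup generated by the $T_g$; here classes are represented by harmonic forms. The $T_g$ do not increase the norm, so $T_gy_0=y_0$. All the translates of $y_0$ have the same norm, so strict convexity gives $gy_0=y_0$.

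By density $y_0$ is $G$-invariant, that is, it has constant coefficients. Hence $B_y=B_{y_0}$ is a multiple of the Petersson product, by Schur's lemma.
\end{proof}

\begin{theorem}\label{ring}
Let $m\gg0$, and let $\Gamma\subset\Gamma_m$ have finite index. If $R(\Gamma\backslash D)$ is defined over an algebraically closed field $\Bbbk\subset\C$, then $\Bbbk$ contains all the ratios of non-zero Petersson products of algebraic elements of $V(\Gamma_m)$. In particular, for $m\gg0$ the ring $R(\Gamma\backslash D)$ is not defined over $\Qb$.
\end{theorem}
\begin{proof}
Let $\delta$ be a derivation of $\C$ vanishing on $\Bbbk$. Applying $\delta$ to the coefficients in $R_\Bbbk\otimes\C$, we get a graded derivation $\partial$ of the ring $R(X)$ which extends $\delta$.

\step1 Take $l\gg0$. By Lemmas \ref{Piso} and \ref{sharpiso} there are linear maps $a$ and $b$ with
$$\partial\sP(F)=\sP(\nabla F+aF),\qquad\partial\theta^\sharp=(\nabla\theta+b\theta)^\sharp .$$
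By Proposition \ref{products}(1) and the Leibniz rule, $\nabla+a\otimes1+1\otimes b$ preserves $N$. So does $\nabla$, because $N$ is defined over $\Qb$. By Lemma \ref{rigid}(1), $b$ is a scalar. Thus $\partial\theta^\sharp=b\,\theta^\sharp$ for algebraic $\theta$.

\step2 In the decomposition of Lemma \ref{HO}, the holomorphic component of $\partial[\theta]$ is $\nabla\theta+b'\theta$, with $b'$ linear. Apply $\partial$ to Proposition \ref{products}(4), for algebraic $\theta$ and $\theta'$. The terms containing $b$ cancel, and we are left with
$$\theta^\sharp\cup\partial[\theta']=(-1)^q\,\theta'^\sharp\cup\partial[\theta].$$
By Proposition \ref{products}(3) this gives $\theta\cdot b'\theta'=(-1)^q\theta'\cdot b'\theta=b'\theta\cdot\theta'$. By Lemma \ref{rigid}(2), $b'$ is a scalar.

\step3 By Remark \ref{mirror}, Steps 1 and 2 also apply to the conjugate variety, whose algebraic forms are the conjugates of those of $S$. So there is a scalar $b''$ such that, for algebraic $\theta'$, the antiholomorphic component of $\partial[\overline{\theta'}]$ is $b''\,\overline{\theta'}$.

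\step4 On the line $H^{\dim X}(X,L_{-2\rho})=\C$, the operator $\partial$ is $\delta+b_0$ for a constant $b_0$. Apply $\partial$ to $\theta^\sharp\cup\eta\cup[\overline{\theta'}]$ with $\theta,\theta'$ algebraic. Proposition \ref{products}(2) gives
$$(\delta+b_0)\big(c_0\la\theta,\theta'\ra\big)=(b+b'')\,c_0\la\theta,\theta'\ra+B_{\partial\eta}(\theta,\theta').$$
Since $B_\eta=c_0\la\,,\ra$, formula \eqref{dpet} shows that $\la h\theta,\theta'\ra=B_y(\theta,\theta')$, where $y$ is a linear combination of $\eta$ and $\partial\eta$. By sesquilinearity this holds for all $\theta,\theta'\in V(\Gamma)$.

The form $\la h\,\cdot,\cdot\ra$ on $V_\infty$ is $G_\Q$-invariant. So $h$ is a scalar on $V(\Gamma_m)$, by Lemma \ref{average}. By \eqref{dpet}, $\delta$ kills all the ratios in the theorem. This holds for every $\delta$ vanishing on $\Bbbk$, so the ratios lie in $\Bbbk$. The last assertion follows from Proposition \ref{nonscalar}.
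\end{proof}

\section{Cup products with target a TDLDS}\label{tdlds}

In this section we prove Theorem \ref{intro1}. Let $\varepsilon=(+,-,+)$ and $k\ge7$. From now on $i$ and $j$ are arbitrary indices in $\{1,2,3\}$. The map \eqref{carayol} sends $f\otimes\overline{f'}$ to $[f\omega^{23}]\cup[\overline{f'}\omega^{12}]$. Let $\mathcal H(\Gamma)$ be the space of functions on $S$ on which the Casimir operator acts by $-|\rho|^2=-2$. They generate the spherical representation with infinitesimal character $0$, which is the TDLDS. The next lemma is implicit in \cite{C1}.

\begin{lemma}\label{triple}
The kernel of \eqref{carayol} is the common kernel of the functionals $f\otimes\overline{f'}\mapsto\int f\,\overline{f'}\,\varphi$, for $\varphi\in\mathcal H(\Gamma)$.
\end{lemma}
\begin{proof}
By Serre duality we may pair with $H^1(X,L_{-\rho})$. The pairing sees only the $K$-average of the coefficient of $\omega^{13}$, which we may take in $\mathcal H(\Gamma)$. Conversely, if $\varphi\in\mathcal H(\Gamma)$, then $(E_{12}E_{21}+E_{23}E_{32})\varphi=-\varphi$. It follows that $\varphi\,\omega^{13}+(E_{32}\varphi)\,\omega^{12}-(E_{21}\varphi)\,\omega^{23}$ is closed.
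\end{proof}

We pass to the adelic group $U(\A)$, where $U=U(\bH)$ and $\A$ is the ring of adeles of $\F$. A unitary Hecke character of $\E$ is called \emph{orthogonal}, resp.\ \emph{symplectic}, if its restriction to $\A^\times$ is trivial, resp.\ the quadratic character of $\E/\F$. Fix a symplectic character $\chi_0$ and an additive character. Together with $\xi$ as in Section \ref{periods}, they define a Weil representation $\omega$ of $U(\A)$, with theta series $\theta_\phi$.

Let $e\in\omega_\infty$ be the vector $z_2^{k-1}$ at $v_0$ and the vacuum at the other real places. It generates a representation $\pi_e$, which is the holomorphic discrete series of scalar weight $k$ at $v_0$ and a character at the other places. Let $\cA_k$ be the space of holomorphic automorphic forms transforming like $e$ under the maximal compact subgroup $K_\infty$. Let $\mathcal H$ be the space of $K_\infty$-invariant automorphic forms with Casimir eigenvalue $-2$.

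At finite level these are sums of spaces $A_k(\Gamma)$ and $\mathcal H(\Gamma)$, over the components of the Shimura variety. Both are multiplicity free $U(\A_f)$-modules \cite{Ro}, and $\cA_k$ has a $U(\A_f)$-stable $\Qb$-structure \cite{Ha2}.

For each real place $v$ choose an embedding $\iota_v$ of $\E$ above it. The \emph{exponents} $x_v(\lambda)$ of a Hecke character are defined by $\lambda_v(z)=(z/|z|)^{2x_v(\lambda)}$. For a suitable choice of the $\iota_v$, the parameter of $\pi_e$ twisted by $\chi_0^{-1}$ has exponents as in the second row of the following table. The first row belongs to the representation generated by $\mathcal H$.
\begin{equation}\label{table}
\begin{array}{c|c|c}
&v=v_0&v\ne v_0\\\hline
(\alpha_1,\alpha_2,\alpha_3)&(0,0,0)&(1,0,-1)\\
(\beta_1,\beta_2,\beta_3)&(k-\frac32,\frac12,-\frac12)&(\frac32,\frac12,-\frac12)
\end{array}
\end{equation}

We use the following three results.

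\smallskip
(A) \emph{Critical values} \cite[Theorem 32.12]{Sh1}. Let $\lambda$ have non-zero exponents $x=(x_v)$. Suppose that $s\in x_v+\mathbb Z$ and $1-|x_v|\le s\le|x_v|$ for all $v$. If the finite $L$-value is non-zero, then
$$L(s,\lambda)\sim\pi^{\sum_v(s+|x_v|)}\prod_uP_u(x)^{\sgn x_u},\qquad P_u(x)=\prod_v\per(\iota_v,\iota_u)^{2x_v}.$$
Here $u$ and $v$ run over the real places.

(B) \emph{Non-vanishing} \cite[Theorem 1.1]{BHTY}. Let $\lambda$ be symplectic with root number $+1$, and let $\mf l$ be a prime of $\F$ of degree one that splits in $\E$. Then $L(\frac12,\lambda\nu)\ne0$ for all but finitely many characters $\nu$ of finite order of the anticyclotomic $\mathbb Z_\ell$-extension unramified outside $\mf l$.

(C) \emph{Fourier--Jacobi periods.} Let the $\alpha_i$ be distinct orthogonal characters and the $\beta_j$ distinct symplectic characters. At each place $v$ there is exactly one skew-Hermitian space, and exactly one pair of representations $\pi_v,\pi_v'$ of its unitary group with parameters $\bigoplus\alpha_{i,v}$ and $\bigoplus\beta_{j,v}\chi_{0,v}$, such that $\pi_v\otimes\pi_v'\otimes\omega_v^\vee$ has a non-zero invariant functional \cite{GI}, \cite{Xu}. If all the $\alpha_i\beta_j$ have root number $+1$, these are the local components of a global space and of automorphic representations $\pi,\pi'$ (\cite[\S26]{GGP}, \cite{Ro}). Put
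$$\Lambda(\beta)=\frac{\prod_{i,j}L(\frac12,\alpha_i\beta_j)}{\prod_{j<j'}L(1,\beta_j/\beta_{j'})}.$$
By \cite{BLX}, the period on $\pi\otimes\pi'\otimes\omega^\vee$ is non-zero if and only if $\Lambda(\beta)\ne0$. For pure tensors $\varphi\in\pi$, $f\in\pi'$, $\phi\in\omega$, and a large finite set $\Sigma$ of places,
\begin{equation}\label{II}
\frac{|\int\varphi f\,\overline{\theta_\phi}|^2}{\|\varphi\|^2\|f\|^2}=C\,\Lambda^\Sigma(\beta)\prod_{v\in\Sigma}I_v .
\end{equation}
Here $\Lambda^\Sigma$ omits the Euler factors in $\Sigma$, and $C\neq0$ is independent of $\beta$. The factor $I_v$ is the integral of the product of the matrix coefficients of $\varphi_v/\|\varphi_v\|$, $f_v/\|f_v\|$ and $\bar\phi_v$.

\smallskip
Fix a real place $v_1\ne v_0$.

\begin{lemma}\label{characters}
There are orthogonal characters $\alpha_i$ and symplectic characters $\beta_j$ with the exponents \eqref{table}, and an orthogonal character $\gamma$, such that $\beta'=(\beta_1,\beta_2\gamma,\beta_3\gamma^{-1})$ satisfies the following.

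(1) We have $x_{v_1}(\gamma)=-1$, and the other exponents of $\gamma$ vanish.

(2) At each non-split place, $\beta'_v$ is a permutation of $\beta_v$.

(3) All the values $L(\frac12,\alpha_i\beta_j)$ and $L(\frac12,\alpha_i\beta_j')$ are non-zero.
\end{lemma}
\begin{proof}
\step1 Orthogonal characters are the characters of the adele class group of the norm one torus. Their components at the non-split places can be prescribed arbitrarily, almost all being trivial. Indeed, the only obstruction comes from the roots of unity of $\E$, and it is removed by allowing ramification at one split place.

\step2 The root number of a symplectic character $\lambda$ is a product of local signs over the non-split places. At a real place the sign is $\sgn x_v(\lambda)$, up to a factor independent of $\lambda$. At almost all inert places it is $(-1)^r$, where $r$ is the exponent of the conductor \cite[Proposition 3.1]{GGP2}.

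At such an inert place let $\lambda_0$ be the unramified symplectic character, and let $\lambda_1,\lambda_2$ be orthogonal with conductor exponents $1$ and $2$. Given $(i,j)$, take the local components
$$\alpha_i=\lambda_1,\quad\beta_j=\lambda_0,\qquad\alpha_{i'}=\lambda_2\ \ (i'\ne i),\quad\beta_{j'}=\lambda_0\lambda_2^{-1}\ \ (j'\ne j).$$
Then the $3\times3$ matrix of local signs of the products has a single entry $-1$, in position $(i,j)$.

Choose characters with the exponents \eqref{table}, and with these components for $(i,j)=(2,2)$ at one inert place $v_2$. Using Step 1 and further inert places, we make all nine root numbers equal to $+1$.

\step3 Let $\gamma_v=\beta_{3,v}/\beta_{2,v}$ for $v=v_1,v_2$, and $\gamma_v=1$ at the other non-split places. This gives (1) and (2). Passing from $\beta$ to $\beta'$ exchanges the last two columns of the sign matrices at $v_1$ and at $v_2$. At both places these columns differ exactly in the second row. So the root numbers for $\beta'$ are also $+1$.

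Finally, twist all the $\alpha_i$ by one character $\nu$ as in (B), with $\ell$ odd. This does not change the non-split components, and it gives (3) for almost all $\nu$.
\end{proof}

Apply (C) to $(\alpha,\beta)$ and to $(\alpha,\beta')$. By Lemma \ref{characters}(2) we obtain the same space and the same representation $\pi$ in both cases. Denote the second representations by $\pi_1$ and $\pi_2$.

We identify the archimedean components. Take the spherical vector, the vector $e\in\pi_e$, and $e\in\omega_\infty$. Then $I_{v_0}$ is the integral of Harish-Chandra's positive spherical function against the squared modulus of a matrix coefficient. So $I_{v_0}>0$, and likewise $I_v>0$ at the compact places. By the uniqueness in (C), these are the distinguished representations. In particular the global space has the same signatures as $\xi\bH$. As its dimension is odd, it is $\xi\bH$ after multiplying $\xi$ by a totally positive element of $\F$. Hence the finite parts of $\pi_1$ and $\pi_2$ occur in $\cA_k$, and that of $\pi$ occurs in $\mathcal H$.

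All the finite parts have models over $\Qb$, because the Hecke characters have algebraic values on the finite ideles. On such a model, the invariant Hermitian form is proportional to an algebraic one.

\begin{lemma}\label{norms}
If $f_1\in\pi_1$ and $f_2\in\pi_2$ are non-zero algebraic elements of $\cA_k$, then $\|f_1\|^2\sim\|f_2\|^2$.
\end{lemma}
\begin{proof}
We use the doubling method as in \cite{Ha3} and \cite[\S29]{Sh2}. Take a Siegel Eisenstein series on $U(\bH\oplus-\bH)$, induced from $\chi_1|\cdot|^{(k-3)/2}$, of scalar weight $k$ at every real place, and with a $\Qb$-valued finite section. Since $k\ge7$ it converges and is holomorphic, and it is algebraic up to a constant factor \cite{Ha1}. Choose the exponents of $\chi_1$ so that its restriction to $U\times U$, twisted by $\chi_1^{-1}\circ\det$ in the second variable, lies in $\cA_k\otimes\overline{\cA_k}$. This restriction is again algebraic up to a constant $c$.

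At the bad finite places choose the section with support in the open orbit of $U\times U$, so that the local zeta integrals fix $f_1$ and $f_2$. By the doubling formula \cite{GPR}, the integral operator with this kernel multiplies $f_1$ by
$$z\prod_jL^\Sigma(\tfrac k2-1,\beta_j\chi_0\chi_1^{-1}),$$
and $f_2$ by the same expression with $\beta'$. The constant $z\ne0$ is the same, because the archimedean components agree. The $L$-values are given by convergent Euler products, so they are non-zero. On the other hand, an operator with algebraic kernel sends $f_r$ to $\|f_r\|^2$ times an algebraic form. So the two eigenvalues are $\sim c\|f_1\|^2$ and $\sim c\|f_2\|^2$.

The characters $\beta_j\chi_0\chi_1^{-1}$ have exponents $(\frac k2-1,1-\frac k2,-\frac k2)$ at $v_0$, and $\pm\frac k2+(1,0,-1)$ at the other places. So (A) applies. At each real place, the exponents for $j=2$ and $j=3$ have the same sign, for both $\beta$ and $\beta'$. Hence the contributions of $\gamma$ and $\gamma^{-1}$ cancel, and the two eigenvalues have an algebraic ratio.
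\end{proof}

\begin{lemma}\label{ratio}
We have $\Lambda(\beta')/\Lambda(\beta)\sim\per(\iota_{v_1},\iota_{v_0})^{-8}$, and this number is transcendental.
\end{lemma}
\begin{proof}
Let $a_i$ and $b_j$ be the exponent vectors of $\alpha_i$ and $\beta_j$. All the values in $\Lambda$ are critical and non-zero, and the power of $\pi$ in (A) is the same for $\beta$ and $\beta'$. By (A), the place $u$ contributes to $\Lambda(\beta)$ the factor
$$\prod_iP_u(a_i)^{\sum_j\sgn(a_{i,u}+b_{j,u})}\ \prod_jP_u(b_j)^{m_{j,u}},$$
where
$$m_{j,u}=\sum_i\sgn(a_{i,u}+b_{j,u})-\sum_{j'\ne j}\sgn(b_{j,u}-b_{j',u}).$$
The first product is the same for $\beta'$. For $u\ne v_0$, the table \eqref{table} gives $m_{j,u}=1$ for all $j$. So the second product depends only on $\sum_jb_j$, which is also the same for $\beta'$. For $u=v_0$ we find $(m_{j,u})_j=(1,3,-1)$. The ratio is therefore $P_{v_0}(x(\gamma))^4=\per(\iota_{v_1},\iota_{v_0})^{-8}$.

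Let $\Phi=\{\iota_v\}$, and let $\Phi'$ be obtained from $\Phi$ by conjugating $\iota_{v_0}$. Then
$$\per(\iota_{v_1},\iota_{v_0})^2\sim\per(\iota_{v_1},\Phi)/\per(\iota_{v_1},\Phi').$$
This is transcendental by Lemma \ref{wustholz}, applied to an $s$ with $s\iota_{v_1}=\iota_{v_0}$.
\end{proof}

\begin{theorem}\label{kernel}
Let $k\ge7$. For every sufficiently small congruence subgroup $\Gamma$, the kernel of \eqref{carayol} is not defined over $\Qb$.
\end{theorem}
\begin{proof}
\step1 If the kernel is defined over $\Qb$ at one level, then so is the kernel at any larger level, by Lemma \ref{triple}. So it suffices to get a contradiction from the assumption that it is defined over $\Qb$ at all levels.

Under this assumption, the quotient of $\cA_k\otimes\overline{\cA_k}$ by the annihilator of $\mathcal H$ has a $U(\A_f)$-stable $\Qb$-structure. This quotient embeds in the smooth dual of $\mathcal H$, which is semisimple and multiplicity free. An irreducible module has at most one stable $\Qb$-structure up to a scalar. Hence, for $\varphi$ in a fixed $\Qb$-model of the finite part of $\pi$ and for algebraic $f,f'\in\cA_k$, all the integrals $\int\varphi f\overline{f'}$ lie in a single line $c\,\Qb$.

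\step2 The representations $\pi_1$ and $\pi_2$ have the same central character, since $\prod\beta_j=\prod\beta'_j$. So in both periods we may replace $\theta_{e\otimes\phi}$ by its component $\theta^0_\phi$ for one and the same central character. The $\theta^0_\phi$ span an irreducible submodule of $\cA_k$, by Howe duality. The map $\phi\mapsto\theta^0_\phi$ is equivariant and $\omega_f$ is defined over $\Qb$. So, up to one constant, it sends $\Qb$-valued Schwartz functions to algebraic forms.

By (C) and Lemma \ref{characters}(3), both periods are non-zero. By \eqref{II} they remain non-zero with the archimedean vectors chosen above. We can therefore choose algebraic pure tensors $\varphi\in\pi$, $f_r\in\pi_r$ and $\phi_r$ such that
$$T_r=\int\varphi\,f_r\,\overline{\theta^0_{\phi_r}}\ne0\qquad(r=1,2).$$
One $\varphi$ serves for both, since at each place it has only to avoid two proper subspaces. By Step 1, $T_1\sim T_2$.

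\step3 We compare the two instances of \eqref{II}. The archimedean factors are equal. At a finite place, the Cartan decomposition and the asymptotic expansion of matrix coefficients write $I_v$ as a finite sum of convergent series. Their terms are polynomials times exponentials, with algebraic coefficients and bases. So $I_v$ is algebraic, for a Haar measure with rational volumes. The omitted finite Euler factors are algebraic too. By Lemmas \ref{norms} and \ref{ratio},
\begin{equation}\label{final}
\frac{|T_2|^2}{|T_1|^2}\sim\frac{\|f_2\|^2}{\|f_1\|^2}\cdot\frac{\Lambda(\beta')}{\Lambda(\beta)}\sim\per(\iota_{v_1},\iota_{v_0})^{-8},
\end{equation}
which is transcendental. This contradicts Step 2.
\end{proof}

\begin{remark}
Each factor in \eqref{carayol} has a second natural $\Qb$-structure, coming from coherent cohomology in degree two. It is obtained by dividing the algebraic forms in each irreducible component by a Petersson norm. By Lemma \ref{norms}, this changes $T_2/T_1$ only by an algebraic factor. So Theorem \ref{kernel} holds for these structures as well.
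\end{remark}

\section{Examples}\label{examples}

In this section we make the domains and the transcendental numbers explicit in two cases.

\begin{example}[$SU(r,s)$, $r>s$]
The Mumford--Tate domains in the last section of \cite{LS} have the sign sequence $(+,-,+,-,\dots,+,-,+,\dots,+)$. So Theorem \ref{intro2} applies to all of them, and in particular to the alternating sequence for $SU(s+1,s)$, for which \cite{LS} constructs the cup product with target a TDLDS.
\end{example}

\begin{example}[$\E=\Q(e^{2\pi i/5})$]
Take $\varepsilon=(+,-,+)$. Every CM type of $\E$ is equivalent to that of the Jacobian of $y^2=1-x^5$. The periods of its differentials $dx/y$ and $x\,dx/y$ are algebraic multiples of the beta values $\mathrm B(\frac15,\frac12)$ and $\mathrm B(\frac25,\frac12)$. Put
$$\varpi=\mathrm B(\tfrac15,\tfrac12)/\mathrm B(\tfrac25,\tfrac12).$$
By Theorems \ref{albanese} and \ref{ring}, for small $\Gamma$ every algebraically closed field of definition of $R(X)$ contains the transcendental number $\varpi$. By \eqref{final}, the two triple products in the proof of Theorem \ref{kernel} satisfy $|T_2/T_1|\sim\varpi^{\pm2}$.
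\end{example}

Our proofs use two real places of $\F$, and the proof of Theorem \ref{intro2} uses both twistor fibrations of $D$. The following questions remain open.

\begin{problem}
(1) Does Theorem \ref{intro2} hold for the non-classical domains with $\varepsilon_1\ne\varepsilon_n$, and for $Sp(4)$?

(2) Does the kernel of \eqref{carayol} become rational after each irreducible component of $\cA_k$ is rescaled by a suitable period?
\end{problem}

\end{document}
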